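\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\title[No $\emptyset'$-effectively bi-immune set]{A DNC function that computes no $\emptyset'$-effectively bi-immune set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Computability Theory, DNC, Bi-immunity, Bushy Trees, Algorithmic Randomness}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\upto}{{\upharpoonright}}
\newcommand{\concat}{{}^\frown}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conv}{Conv}

\begin{document}

\begin{abstract}
Jockusch and Lewis showed that every DNC function computes a bi-immune set. Beros showed that the bi-immunity cannot always be witnessed by a computable function. We determine how complicated the witness must be: every DNC function computes a bi-immune set with a $Y$-computable witness if and only if $Y$ computes $\emptyset''$. For DNC functions bounded by a given order function the threshold is $\emptyset'$, and a single function attains it. We also construct, for each computable $h$, an effectively bi-immune set that computes no $h$-bounded DNC function. In particular, an effectively bi-immune set need not compute a Martin-L\"of random set. This settles a problem left open by Beros, Khan and Kjos-Hanssen.
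\end{abstract}

\maketitle

\section{Introduction}

Every diagonally non-computable (DNC) function computes an effectively immune set, by a theorem of Jockusch \cite{jockusch}, and a bi-immune set, by a theorem of Jockusch and Lewis \cite{joLe}. Beros \cite{beros} proved that the two conclusions cannot be combined: some DNC function computes no effectively bi-immune set. The strongest extension of his theorem known to us is due to Beros, Khan and Kjos-Hanssen \cite{bkk}. They showed that such a function can be made DNC relative to any given oracle and bounded by any given order function.

These results rule out computable bounds on the sizes of the c.e.\ sets contained in a set or its complement. We ask which bounds can be ruled out. Call a function $q$ a \emph{witness} for $X$ if $|W_e|<q(e)$ whenever $W_e\subseteq X$ or $W_e\subseteq\overline X$. Call $X$ \emph{$Y$-effectively bi-immune} if it has a witness computable from $Y$. The sets $W_e$ are not relativized, so the notion becomes weaker as $Y$ becomes stronger. For $Y=\emptyset$ it is effective bi-immunity, and for $Y\geq_T\emptyset''$ it is simply bi-immunity. Our main theorem says that Beros's result holds for every oracle short of this trivial case.

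\begin{Theorem}\label{main}
Every DNC function computes a $Y$-effectively bi-immune set if and only if $\emptyset''\leq_T Y$. Moreover, if $\emptyset''\nleq_T Y$, then there is a DNC function $f$ such that no $Y$-effectively bi-immune set is c.e.\ in $f$.
\end{Theorem}

The theorem of Beros, Khan and Kjos-Hanssen also has a sharp form. Here the threshold drops to $\emptyset'$, but one function serves for all $Y$.

\begin{Theorem}\label{slow}
For every order function $g$ and every set $A$, there is a $g$-bounded function $f$, DNC relative to $A$, such that every witness for a set computable from $f$ computes $\emptyset'$.
\end{Theorem}

The set $\emptyset'$ cannot be improved, even if the bound and the oracle are dropped. In particular, the function in Theorem \ref{main} has to depend on $Y$.

\begin{Theorem}\label{optimal}
If $f$ is DNC and $C\nleq_T\emptyset'$, then $f$ computes a set having a witness that does not compute $C$.
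\end{Theorem}

In the other direction, every effectively bi-immune set computes a computably bounded DNC function. This appears in \cite{bkk} and was obtained independently by Jain and by Patey. We show that no single bound suffices.

\begin{Theorem}\label{converse}
For every computable function $h$, there is an effectively bi-immune set that computes no $h$-bounded DNC function.
\end{Theorem}

It follows that some effectively bi-immune set computes no Martin-L\"of random set (Corollary \ref{norandom}). The existence of such a set was left open in \cite{bkk}.

\section{Preliminaries}

We use standard numberings $\{W_e\}$, $\{\phi_e\}$ and $\{\Phi_e\}$ of the c.e.\ sets, the partial computable functions and the Turing functionals. The stage $t$ approximation $W_{e,t}$ is contained in $[0,t)$ and is empty for $t\leq e$. We write $\sigma\preceq\tau$ if the string $\tau$ extends $\sigma$. A computation whose oracle is a string $\sigma$ is run for $|\sigma|$ steps. We write $K$ for prefix-free Kolmogorov complexity.

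\begin{Definition}
A set is \emph{homogeneous} for $X$ if it is contained in $X$ or in $\overline X$. The set $X$ is \emph{bi-immune} if no infinite c.e.\ set is homogeneous for it.
\end{Definition}

A set with a witness is bi-immune. Conversely, let $q(e)=|W_e|+1$ if $W_e$ is finite and $q(e)=0$ otherwise. Then $q\leq_T\emptyset''$, and $q$ is a witness for every bi-immune set.

\begin{Definition}
A function $f:\N\to\N$ is \emph{DNC relative to $A$} if $f(e)\neq\phi^A_e(e)$ for each $e$ such that $\phi^A_e(e)$ is defined. We omit $A$ when it is empty. The function $f$ is \emph{$g$-bounded} if $f(n)<g(n)$ for all $n$, and likewise for strings. An \emph{order function} is a computable, nondecreasing, unbounded function whose values are at least $2$.
\end{Definition}

We use the bushy trees of Kumabe and Lewis \cite{kuLe}, as presented by Khan and Miller \cite{khMi}.

\begin{Definition}
A finite tree is \emph{$k$-bushy above $\sigma$} if it contains $\sigma$, all its nodes are comparable with $\sigma$, and each non-leaf extending $\sigma$ has at least $k$ immediate successors. A set $B$ of strings is \emph{$k$-big above $\sigma$} if it contains all the leaves of such a tree. Otherwise it is \emph{$k$-small above $\sigma$}.
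\end{Definition}

\begin{Lemma}[{\cite[Section 2]{khMi}}]\label{bushy}
Suppose that $B$ is $k$-small above $\sigma$.
\begin{enumerate}
\item If $C$ is $l$-small above $\sigma$, then $B\cup C$ is $(k+l-1)$-small above $\sigma$.
\item The set $\{\tau: B\text{ is $k$-big above }\tau\}$ is $k$-small above $\sigma$.
\end{enumerate}
\end{Lemma}

When $B$ and $k$ are understood, we call $\tau$ \emph{good} if $B$ is $k$-small above $\tau$, and \emph{bad} otherwise. By (2), a set that is $k$-big above a good string contains a good extension of that string. The set $B_A$ of strings that cannot be extended to a function DNC relative to $A$ is $2$-small above each string outside it.

We also need the cone avoidance basis theorem, in relativized form.

\begin{Theorem}[Jockusch and Soare \cite{joSo}]\label{cone}
If $C\nleq_T Z$, then every nonempty $\Pi^0_1(Z)$ subset of $2^\N$ has a member $\beta$ with $C\nleq_T Z\oplus\beta$.
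\end{Theorem}

\section{Technical Definitions and Lemmas}

We begin with two lemmas that produce homogeneous sets. The first is the core of Theorem \ref{main}. Its two cases correspond to the preserving and accepting outcomes of \cite{beros}. The new point is that one infinite c.e.\ set supplies homogeneous sets of all finite sizes.

\begin{Definition}
A \emph{condition} is a pair $(\sigma,B)$, where $B\subseteq\N^{<\omega}$ is c.e., closed under extension, and $k$-small above $\sigma$ for some $k$. A condition $(\tau,C)$ \emph{extends} it if $\sigma\preceq\tau$ and $B\subseteq C$. A function \emph{obeys} $(\sigma,B)$ if it extends $\sigma$ and has no initial segment in $B$.
\end{Definition}

\begin{Lemma}\label{reservoir}
For every condition $(\sigma,B)$ and every $e$, there is an infinite c.e.\ set $V$ with the following property. For each finite $F\subseteq V$, there is an extension of $(\sigma,B)$ such that $F$ is homogeneous for $W^f_e$ whenever $f$ obeys that extension.
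\end{Lemma}

\begin{proof}
Fix $k$ such that $B$ is $k$-small above $\sigma$. The set of bad strings is c.e. Let
\[
D_x=\{\rho: x\in W_e^\rho\},\qquad V_\tau=\{x: D_x\text{ is $k$-big above }\tau\}.
\]
These sets are uniformly c.e., and each $D_x$ is closed under extension.

\textit{Case 1:} There are good $\tau_1,\dots,\tau_n\succeq\sigma$ such that $V_{\tau_1}\cap\dots\cap V_{\tau_n}$ is finite. Choose them with $n$ least, and let
\[
V=(V_{\tau_1}\cap\dots\cap V_{\tau_{n-1}})\setminus V_{\tau_n},
\]
where the empty intersection is $\N$. Then $V$ is an infinite c.e.\ set with finitely many elements removed. For finite $F\subseteq V$, Lemma \ref{bushy} shows that $(\tau_n,B\cup\bigcup_{x\in F}D_x)$ is a condition. If $f$ obeys it, then $F\cap W_e^f=\emptyset$.

\textit{Case 2:} Otherwise. We compute numbers $x_0<x_1<\cdots$ and finite sets $L_j$ of extensions of $\sigma$, such that $L_j$ contains a good string and $L_j\subseteq D_{x_i}$ for all $i<j$. Let $L_0=\{\sigma\}$. Given $L_j$, search for an $x_j$ above the earlier $x_i$ together with, for each $\tau\in L_j$, one of the following: a confirmation that $\tau$ is bad, or a $k$-bushy tree above $\tau$ with leaves in $D_{x_j}$. The search ends, because the sets $V_\tau$ for good $\tau\in L_j$ have infinite intersection. Let $L_{j+1}$ consist of the leaves of the trees found. A good member of $L_j$ must have received a tree, and that tree has a good leaf.

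Let $V=\{x_j:j\in\N\}$. Given $F\subseteq\{x_i:i<j\}$, take a good $\tau\in L_j$. If $f$ obeys $(\tau,B)$, then $F\subseteq W_e^f$.
\end{proof}

For the second lemma, let $\{\Gamma_e\}$ list the $\{0,1\}$-valued functionals, modified so that the domain of $\Gamma_e^\rho$ is always an initial segment of $\N$. For finite $I,F\subseteq\N$ and $x\in\N$, let
\begin{align*}
\Conv(I,x)&=\{\rho:\Gamma_e^\rho(x)\text{ is defined for each }e\in I\},\\
\Hom(I,F)&=\{\rho:\Gamma_e^\rho\text{ is defined and constant on $F$ for each }e\in I\}.
\end{align*}
The lemma and its proof are unchanged if we consider only $g$-bounded strings.

\begin{Lemma}\label{ramsey}
Let $|I|\leq j$, let $m,\kappa\geq1$, and let $c=2^{j2^jm}$. Let $G$ be a finite set of strings such that $\Conv(I,x)$ is $c\kappa$-big above $\tau$ for all $\tau\in G$ and all $x$. Then there is an $m$-element set $F$ such that $\Hom(I,F)$ is $\kappa$-big above every $\tau\in G$.
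\end{Lemma}

\begin{proof}
Say that $F$ \emph{suits} $\tau$ if $\Hom(I,F)$ is $\kappa$-big above $\tau$. Fix $\tau\in G$ and a set $M$ of $2^jm$ numbers. Partition $\Conv(I,\max M)$ according to the array $(\Gamma^\rho_e(y))_{e\in I,\,y\in M}$. There are at most $c$ pieces, so one of them is $\kappa$-big above $\tau$ by Lemma \ref{bushy}. In the array of that piece, some $m$ elements $y$ of $M$ have the same column. These form an $m$-element subset of $M$ that suits $\tau$.

Now color each $m$-element subset of $\N$ by the set of $\tau\in G$ that it suits. By Ramsey's theorem, all $m$-element subsets of some infinite set have the same color. By the previous paragraph, that color is $G$.
\end{proof}

The next two lemmas produce bi-immune sets. We first divide the enumeration of a c.e.\ set into rounds.

\begin{Definition}\label{rounds}
Let $t_{e,x}(0)=x$. If $t_{e,x}(j)$ is defined, let $t_{e,x}(j+1)$ be the least $t$, if any, such that $W_{e,t}$ has an element $y\geq t_{e,x}(j)$. Let $y_{e,x}(j)$ be the least such $y$. Thus $t_{e,x}(j)\leq y_{e,x}(j)<t_{e,x}(j+1)$.
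\end{Definition}

The first assertion below is the theorem of Jockusch and Lewis \cite{joLe}, stated for a single functional. We include a proof because the second assertion depends on this uniformity.

\begin{Lemma}\label{JL}
There is a functional $\Psi$ such that $\Psi^f$ is bi-immune for every DNC function $f$. If in addition $f(n)\leq b(n)$ for all $n$, then $\Psi^f$ has a witness computable from $b\oplus\emptyset'$.
\end{Lemma}

\begin{proof}
For $r=2e+i$ with $i<2$, write $t_r=t_{e,r}$ and $y_r=y_{e,r}$, and call $W_e$ the \emph{set of $r$}. For $x\geq r$, let $j_r(x)$ be the greatest $j$ with $t_r(j)\leq x$. This is computable. Let $\eta_0,\eta_1,\dots$ be a computable list in which every string of natural numbers occurs infinitely often, and regard each $\eta_j$ as padded with zeros. For $r<r'$, compute an index $n=n(r,j,r')$ such that
\[
\phi_n(n)=\eta_{j_{r'}(y_r(j))}(r)\quad\text{whenever $y_r(j)$ is defined and at least $r'$.}
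\]

We define $X=\Psi^f$ by recursion on $x$. Let $r=2e+i\leq x$. Say that $r$ is \emph{met} at $x$ if $X(y)=i$ for some $y\in W_{e,x}$. Say that $r$ \emph{yields} at $x$ if
\[
f(n(r,j_r(x),r'))=\eta_{j_{r'}(x)}(r)\quad\text{for some $r'$ with }r<r'\leq x.
\]
Take the least $r=2e+i\leq x$ that is not met and does not yield at $x$, and let $X(x)=i$. If there is no such $r$, let $X(x)=0$.

Suppose that $f$ is DNC. Since $j_r(y_r(j))=j$, the number $r$ does not yield at any $y_r(j)$. We show by induction that each $r'=2e'+i'$ whose set is infinite is eventually met. From some $x_0$ on, each $r<r'$ with an infinite set is met, and for each $r<r'$ with a finite set, $j_r(x)$ has a constant value $j_r^*$. Choose $j$ such that $t_{r'}(j)\geq x_0$ and $\eta_j(r)=f(n(r,j^*_r,r'))$ for every $r$ of the second kind. At $x=y_{r'}(j)$, every $r<r'$ is met or yields, and $r'$ does not yield. So either $r'$ is already met, or $X(x)=i'$. As $x\in W_{e'}$, the induction is complete and $X$ is bi-immune.

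Given $e$, use $b\oplus\emptyset'$ to search for a $t$ such that either $W_{e,t}=W_e$, or $\Psi^\sigma$ takes both values on $W_{e,t}$ for every $(b+1)$-bounded string $\sigma\notin B_\emptyset$ of length $t$. If $W_e$ is infinite, the second alternative occurs by compactness. Setting $q(e)=t+1$ defines a witness for $\Psi^f$.
\end{proof}

The following is the usual construction of a bi-immune set from a fast-growing function.

\begin{Lemma}\label{direct}
Every $b:\N\to\N$ computes a set $X_b$ such that, for each $e$, if at least $2e+2$ numbers $y$ satisfy $y\in W_{e,b(y)}$, then $W_e$ is not homogeneous for $X_b$.
\end{Lemma}

\begin{proof}
At step $y$, take the least $r=2e+i$ with $i<2$ that has not yet acted and has $y\in W_{e,b(y)}$. Let it act by setting $X_b(y)=i$. If there is no such $r$, set $X_b(y)=0$. Until both $2e$ and $2e+1$ have acted, each $y$ with $y\in W_{e,b(y)}$ causes a new $r\leq 2e+1$ to act.
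\end{proof}

Our last lemma is used for Theorem \ref{converse}.

\begin{Definition}
A \emph{pattern} is a finite partial function $p$ from $\N$ to $\{0,1\}$. We write $|p|$ for the size of its domain, $[p]$ for the set of its extensions in $2^\N$, and $p^-$ for its restriction to the least $\lfloor|p|/2\rfloor$ elements of its domain. For a family $\cB$ of patterns, let $[\cB]=\bigcup_{p\in\cB}[p]$ and $\cB^-=\{p^-:p\in\cB\}$.
\end{Definition}

\begin{Lemma}\label{extension}
Let $w$ be a binary string that extends no member of $\cB^-$, and let $\rho$ be a pattern compatible with $w$. If $\sum_{p\in\cB}2^{|\rho|-|p|/2}<1$, then $[w\cup\rho]\setminus[\cB]$ is nonempty.
\end{Lemma}

\begin{proof}
If $p\in\cB$ is compatible with $w$, then $\dom p^-\not\subseteq\dom w$. So all the remaining coordinates of $p$, of which there are at least $|p|/2$, lie outside $\dom w$. Hence each $[p]$ has relative Lebesgue measure at most $2^{|\rho|-|p|/2}$ in $[w\cup\rho]$.
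\end{proof}

\section{Proofs of the Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
If $\emptyset''\leq_TY$, then every bi-immune set is $Y$-effectively bi-immune, and the theorem of Jockusch and Lewis applies. Assume that $\emptyset''\nleq_TY$.

Any function $b$ such that $|W_n|<b(n)$ for all finite $W_n$ computes $\emptyset''$. To see this, let $W_{r(n)}=[0,t]$ if $n$ enters $\emptyset'$ at stage $t$, and $W_{r(n)}=\emptyset$ if it never enters. Then $b\circ r$ bounds the entry times, so $\emptyset'\leq_Tb$. Next, $W_n$ is infinite exactly when $|W_n|\geq b(n)$, which $b\oplus\emptyset'$ can decide. So $b$ computes the index set of the infinite c.e.\ sets, which has the degree of $\emptyset''$.

For each $e$ and each function $q\leq_TY$, consider the requirement
\[
R_{e,q}:\quad(\exists a)\big(|W_a|\geq q(a)\ \wedge\ W_a\text{ is homogeneous for }W_e^f\big).
\]
Given a condition, let $V$ be as in Lemma \ref{reservoir}. There is a computable $p$ such that $W_{p(n)}$ consists of the first $|W_n|$ elements enumerated into $V$, and is all of $V$ if $W_n$ is infinite. Since $q\circ p$ does not compute $\emptyset''$, there is a finite $W_n$ with
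\[
|W_{p(n)}|=|W_n|\geq q(p(n)).
\]
Applying Lemma \ref{reservoir} with $F=W_{p(n)}$, we obtain an extension such that every $f$ obeying it satisfies $R_{e,q}$.

Start from $(\langle\rangle,B_\emptyset)$ and treat the countably many requirements in turn, passing to a longer good string after each one. Let $f$ be the union of the first coordinates. The second coordinates increase, are closed under extension, and never contain the current first coordinate. So $f$ obeys every condition in the sequence. It is therefore DNC and satisfies all the requirements.
\end{proof}

For Theorem \ref{slow} there are uncountably many witnesses to consider, so we use coding in place of diagonalization. We build homogeneous sets $F_0,F_1,\dots$ such that a bound on the size of $F_j$ gives a bound on an index for $F_{j+1}$. A witness can then bound all their sizes in turn.

\begin{proof}[Proof of Theorem \ref{slow}]
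All strings in this proof are $g$-bounded. Let $\theta(j)$ be the least $t>j$ with $\emptyset'_t\cap[0,j)=\emptyset'\cap[0,j)$.

\textbf{Construction:} At the start of stage $j$ we have the following objects.
\begin{itemize}
\item A string $\sigma_j$ and a number $k_j$ with $g(|\sigma_j|)\geq(j+2)k_j$.
\item A set $B_j$ that is closed under extension and $k_j$-small above $\sigma_j$. During stage $j$, the words good and bad refer to $B_j$ and $k_j$.
\item A finite tree $S_j$ that is $(j+2)k_j$-bushy above $\sigma_j$.
\item A set $I_j\subseteq[0,j)$ of \emph{active} indices.
\end{itemize}
Initially $B_0=B_A$, $k_0=2$ and $I_0=\emptyset$. We choose $\sigma_0\notin B_A$ with $g(|\sigma_0|)\geq4$, and let $S_0$ consist of its initial segments.

At stage $j$, let $m_j$ be the maximum of $\theta(j)$, $k_j$ and the lengths of the nodes of $S_j$. Let $c=2^{j2^jm_j}$, and define
\[
\kappa_{j+1}=0,\qquad \kappa_i=(j+3)(k_j+c\kappa_{i+1})\quad\text{for }i=j,j-1,\dots,0.
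\]
Let $L_j$ be the least $L>m_j$ with $g(L)\geq\kappa_0$. The set $U$ of strings of length $L_j$ that extend a leaf of $S_j$ is $(j+2)k_j$-big above $\sigma_j$.

Call $i\leq j$ \emph{feasible} if there are an $m_j$-element set $F$ and a set $E\subseteq U$ such that
\begin{itemize}
\item $E$ is $(i+1)k_j$-small above $\sigma_j$, and
\item above each $\tau\in U\setminus E$ there is a $\kappa_i$-bushy tree whose leaves belong to $\Hom(I_j\cap[0,i),F)$.
\end{itemize}
Smallness of a finite set is decidable, so feasibility is a $\Sigma^0_1$ property. It does not mention $B_j$. The number $0$ is feasible, with $E=\emptyset$. The \emph{outcome} of the stage is the greatest feasible number $i=i_j$. Let $F_j$, $E$ and the accompanying trees be the first found by a fixed effective search verifying that $i$ is feasible. We now choose a good $\tau\in U\setminus E$. By Lemma \ref{bushy}, the union of $E$ and the set of bad strings is $(i+2)k_j$-small above $\sigma_j$.

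\textit{Case 1:} $i=j$. Then $U\setminus E$ contains a good string $\tau$. Let $B_{j+1}=B_j$ and $I_{j+1}=I_j\cup\{j\}$.

\textit{Case 2:} $i<j$. Then $i\in I_j$, since otherwise the same $F_j$ and $E$ would make $i+1$ feasible. Let $R$ be the set of $\tau\in U$ such that $\Conv(I_j\cap[0,i],x)$ is $c\kappa_{i+1}$-small above $\tau$ for some $x$. If $R$ were $(i+2)k_j$-small above $\sigma_j$, then Lemma \ref{ramsey} with $G=U\setminus R$ would make $i+1$ feasible. So $R\setminus E$ contains a good string $\tau$. For a corresponding $x$, let
\[
B_{j+1}=B_j\cup\Conv(I_j\cap[0,i],x),\qquad I_{j+1}=(I_j\cap[0,i))\cup\{i+1,\dots,j\}.
\]

In both cases, let $\sigma_{j+1}=\tau$ and $k_{j+1}=k_j+c\kappa_{i+1}$, and let $S_{j+1}$ be the tree found above $\tau$. Then $B_{j+1}$ is $k_{j+1}$-small above $\tau$, and $(j+3)k_{j+1}=\kappa_i\leq g(L_j)$. So the four properties are preserved.

\textbf{Verification:} Let $f=\bigcup_j\sigma_j$. It has no initial segment in any $B_j$, so it is DNC relative to $A$. It also extends a leaf of every $S_j$.

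An outcome $i$ at a stage $j>i$ requires $i$ to be active and makes it inactive. It becomes active again only through a smaller outcome. By induction, each number is the outcome only finitely often. Hence $i_j\to\infty$ and $I=\lim_jI_j$ exists.

If $e\in I$, then $e\in I_j\cap[0,i_j)$ for almost all $j$. For these $j$, the function $\Gamma_e^f$ is defined and constant on $F_j$. Since $|F_j|>j$, it follows that $\Gamma^f_e$ is total.

If $e\notin I$, consider the last stage $j$ at which $e$ is made inactive. There is such a stage because $e\in I_{e+1}$. All later outcomes exceed $e$, so $I_j\cap[0,e)\subseteq I$, and $\Gamma_d^f$ is total for each $d\in I_j\cap[0,e)$. But for some $x$, no initial segment of $f$ lies in $\Conv(I_j\cap[0,e],x)$. So $\Gamma_e^f$ is not total.

Thus, for every set $X\leq_Tf$, almost all the $F_j$ are homogeneous for $X$.

Next we bound the indices of the $F_j$. Given $\sigma_j$, the outcomes $i_0,\dots,i_j$ and the set $\emptyset'\cap[0,j)$, we can effectively replay the construction up to the choice of $F_j$. Indeed, the sets $B_l$ are used only to select the strings $\sigma_{l+1}$, and $\sigma_{l+1}=\sigma_j\upto L_l$ for $l<j$. Since $j\leq|\sigma_j|$ and $\sigma_j$ is $g$-bounded, a finite list of all possibilities for these data can be computed from $|\sigma_j|$. Also, $|\sigma_{j+1}|=L_j$ is a computable function of $j$, $k_j$ and $m_j$, all of which are at most $m_j$. So there is a computable nondecreasing $p$ such that, for every $j$,
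\[
F_{j+1}=W_a\quad\text{for some }a\leq p(m_j).
\]

Let $q$ be a witness for some $X\leq_Tf$, and let $Q(n)=\max\{q(a):a\leq p(n)\}$. Then $Q$ is nondecreasing, and $m_{j+1}=|F_{j+1}|<Q(m_j)$ for all $j$ from some $j_0$ on. Iterating $Q$ from $m_{j_0}$ gives a $q$-computable upper bound on $m_j$, and hence on $\theta(j)$. Therefore $\emptyset'\leq_Tq$.
\end{proof}

For Theorem \ref{optimal} we play Lemmas \ref{JL} and \ref{direct} against each other. The first is efficient where $f$ is small and the second where $f$ is large. The combination of cone avoidance with a pairing of requirements is modeled on Dzhafarov and Jockusch \cite{dzJo}.

\begin{proof}[Proof of Theorem \ref{optimal}]
Fix $u\leq_T\emptyset'$ such that $|W_{e,u(n)}|\geq3n+2$ whenever $e\leq n$ and $|W_e|\geq3n+2$. Let $\mathcal K$ be the set of nondecreasing functions $\beta:\N\to\N\cup\{\infty\}$. Identifying $\beta$ with $\{\langle n,v\rangle:v\leq\beta(n)\}$ makes $\mathcal K$ a $\Pi^0_1$ class. For $\beta\in\mathcal K$, let
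\[
\beta_0=\beta,\qquad\beta_1(e)=\min\{n\geq e:\beta(n)\geq u(n)\},
\]
where $\min\emptyset=\infty$. The relation $\beta_i(n)\leq v$ is uniformly decidable from $\beta\oplus\emptyset'$. At least one of $\beta_0,\beta_1$ is finite everywhere.

Let $b(n)=\max_{m\leq n}f(m)$, so that $b\in\mathcal K$. It suffices to find $i<2$ and $q:\N\to\N$ with $q\geq b_i$ and $C\nleq_Tq\oplus\emptyset'$. If $i=0$, then Lemma \ref{JL} finishes the proof. If $i=1$, then $3q+2$ is a witness for $X_b$. Indeed, suppose that $|W_e|\geq3q(e)+2$, and let $n=b_1(e)$. Then $W_{e,u(n)}$ has at least $2n+2\geq2e+2$ elements $y\geq n$. Each satisfies $b(y)\geq u(n)$, so Lemma \ref{direct} applies.

If $b_1$ takes the value $\infty$, then $u$ dominates $b$, and a finite variant of $u$ serves as $q$. Assume that $b_1$ is finite everywhere.

\textbf{Construction:} We build $q_0\geq b_0$ and $q_1\geq b_1$ such that, for each pair of functionals $\Theta_0,\Theta_1$, there is an $i$ with $\Theta_i^{q_i\oplus\emptyset'}\neq C$. Then one of $q_0,q_1$ is as required.

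At each step we have initial segments $\sigma_0,\sigma_1$ of $q_0,q_1$, a set $Z\geq_T\emptyset'$ with $C\nleq_TZ$, and a function $l\leq_TZ$. Initially the strings are empty, $Z=\emptyset'$ and $l=0$. Call $\tau\succeq\sigma_i$ \emph{$(i,\beta)$-admissible} if $\tau(n)\geq\max\{l(n),\beta_i(n)\}$ whenever $|\sigma_i|\leq n<|\tau|$. We only ever replace $\sigma_i$ by an $(i,b)$-admissible string, and we never decrease $l$.

Given $\Theta_0,\Theta_1$, let $\mathcal P(x,v)$ be the class of $\beta\in\mathcal K$ for which there are no $i<2$ and $(i,\beta)$-admissible $\tau$ with $\Theta_i^{\tau\oplus\emptyset'}(x)=v$. These classes are uniformly $\Pi^0_1(Z)$, so their emptiness is c.e.\ in $Z$. As $C\nleq_TZ$, one of the following holds for some $x$.

\textit{Case 1:} $\mathcal P(x,1-C(x))$ is empty. In particular, it does not contain $b$. So for some $i$ we can replace $\sigma_i$ by an $(i,b)$-admissible $\tau$ with $\Theta_i^{\tau\oplus\emptyset'}(x)=1-C(x)$.

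\textit{Case 2:} $\mathcal P(x,C(x))$ is nonempty. By Theorem \ref{cone}, it has a member $\beta$ with $C\nleq_TZ\oplus\beta$. Choose $i$ such that $\beta_i$ is finite everywhere. Replace $Z$ by $Z\oplus\beta$ and $l$ by $\max\{l,\beta_i\}$. Every later value of $\sigma_i$ is $(i,\beta)$-admissible in the present sense, so $\Theta_i^{q_i\oplus\emptyset'}(x)$ does not converge to $C(x)$.

In either case the requirement is satisfied. We lengthen both strings admissibly and go on to the next pair.
\end{proof}

In the last proof we force with complements of small open sets, in the spirit of Miller \cite{miller}. The difficulty is that a diagonalization must respect finitely many bits whose positions are too complicated to be coded into its index. Only the number of these bits is known, so the strategy looks for them along a finite search tree.

\begin{proof}[Proof of Theorem \ref{converse}]
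We may assume that $h\geq2$. The witness will be a computable sequence $s_n\geq n$, specified below. For $c\geq1$, call a family of patterns \emph{$(c,N)$-sparse} if it has the form $\bigcup_{n\geq N}\cB_n$, where $|\cB_n|\leq c$ and $|p|\geq s_n/c$ for every $p\in\cB_n$.

\textbf{Strategy:} There is one strategy for each triple $(a,\gamma,N)$ with $N\geq1$. It works against $\Phi_\gamma$ on the assumption that $s_n=\phi_a(n)$. Let $k=N^2$.

A \emph{certificate} for a pattern $\tau$ and a number $e$ is a triple $(v,D,t)$ with the following properties.
\begin{enumerate}
\item We have $v<h(e)$, $\dom\tau\subseteq[0,t)$, $D\subseteq[0,t)\setminus\dom\tau$ and $|D|\leq kh(e)$.
\item Let $\rho$ be any pattern with $|\rho|\leq k$ and $\dom\rho\subseteq[0,t)\setminus(D\cup\dom\tau)$. Let $\cC$ be any $(N,N)$-sparse family of patterns with domains in $[0,t)$. Then some binary string $w$ of length $t$ extends $\tau\cup\rho$, extends no member of $\cC$, and has $\Phi_\gamma^w(e)=v$.
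\end{enumerate}
Only levels $n\leq Nt$ can contribute to $\cC$, so the strategy tests this finite property using $\phi_a(0),\dots,\phi_a(Nt)$. If $a$ is not an index for $s$, its behavior is irrelevant.

The strategy has a diagonalization point $e_\alpha$ for each $\alpha\in\N^{<\omega}$ with $|\alpha|\leq k$. By the Recursion Theorem, we may take $e_\alpha$ to be a total computable function of $(a,\gamma,N,\alpha)$ such that the strategy controls $\phi_{e_\alpha}(e_\alpha)$.

Let $\tau_{\langle\rangle}$ be the empty pattern. Once $\tau_\alpha$ is defined, the strategy searches for a certificate $(v,D,t)$ for $\tau_\alpha$ and $e_\alpha$, running all such searches in parallel. On finding one, it sets $\phi_{e_\alpha}(e_\alpha)=v$. If $|\alpha|<k$, it also lets $\tau_{\alpha\concat l}$, for $l<2|D|$, list the patterns $\tau_\alpha\cup\{(x,i)\}$ with $x\in D$ and $i<2$. Note that $|\tau_\alpha|=|\alpha|$.

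\textbf{Construction:} If $\tau_\alpha$ is ever defined, then $\alpha(j)<2kh(e_{\alpha\upto j})$ for all $j<|\alpha|$. The strings of length at most $k$ with this property form a finite set, which can be computed from $(a,\gamma,N)$. So there is a computable nondecreasing $H$ such that $h(e_\alpha)\leq H(N)$ whenever $a,\gamma\leq N$ and strategy $(a,\gamma,N)$ defines $\tau_\alpha$. Nothing in the definition of $H$ depends on $s$. Let
\[
z_n=3(n+1)^2(H(n)+1),\qquad s_n=6(n+1)(2z_n+n+2).
\]

Suppose that $\cB$ is a union of at most $H(N)+1$ families that are $(3N,N)$-sparse, and that $|\rho|\leq N^2(H(N)+1)$. Then
\begin{equation}\label{estimate}
\sum_{p\in\cB}2^{|\rho|-|p|/2}\leq\sum_{n\geq N}z_n2^{z_n-s_n/(6N)}\leq\sum_{n\geq N}z_n2^{-z_n-n-2}<1.
\end{equation}
Moreover, each $p\in\cB$ has $|p|\geq2$, and hence $|p^-|\geq|p|/3>0$.

Call a class \emph{sparsely defined} if it is nonempty and equals $[\pi]\setminus[\cB]$ for a pattern $\pi$ and a family $\cB$ that is $(c,0)$-sparse for some $c$. For each $e$ with $|W_e|\geq s_e$, choose an $s_e$-element subset of $W_e$ and take the two constant patterns on it. Let $P_0$ be the class of sets extending none of these patterns. Since $\sum_e2^{1-s_e}<1$, the class $P_0$ is sparsely defined. Each of its members has $s$ as a witness.

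We will show that, for each $\gamma$, every sparsely defined class has a sparsely defined subclass on which $\Phi_\gamma$ never yields an $h$-bounded DNC function. Applying this to each $\gamma$ in turn gives a decreasing sequence of nonempty compact subsets of $P_0$. Any set in their intersection proves the theorem.

\textbf{Verification:} Let $P=[\pi]\setminus[\cB]$ be sparsely defined, where $\cB=\bigcup_n\cB_n$ is $(c,0)$-sparse. Let $a$ be an index for $s$, and fix $N\geq\max\{a,\gamma,3c,c+|\pi|\}$. Let $\cT=\bigcup_{n\geq N}\cB_n$. Both $\cT$ and $\cT^-$ are $(N,N)$-sparse.

Fix a member of $P$. For each pattern in $\bigcup_{n<N}\cB_n$, add to $\pi$ one bit of that member which contradicts the pattern. The result is a pattern $\sigma$ with
\[
|\sigma|\leq|\pi|+cN\leq N^2=k,\qquad[\sigma]\setminus[\cT]\subseteq P.
\]
Consider strategy $(a,\gamma,N)$. Take $\alpha$ of maximal length such that $\tau_\alpha$ is defined and $\tau_\alpha\subseteq\sigma$. Write $\tau=\tau_\alpha$ and $e=e_\alpha$.

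\textit{Case 1:} The strategy finds a certificate $(v,D,t)$ for $\tau$ and $e$. Then $D\cap\dom\sigma=\emptyset$. Otherwise we would have $|\alpha|<|\sigma|\leq k$ and $\tau_{\alpha\concat l}\subseteq\sigma$ for some $l$, contrary to the choice of $\alpha$.

Apply property (2) of the certificate to the restriction of $\sigma$ to $[0,t)\setminus\dom\tau$, and to the members of $\cT^-$ with domain in $[0,t)$. This gives a string $w$ that is compatible with $\sigma$, extends no member of $\cT^-$, and has $\Phi_\gamma^w(e)=v=\phi_e(e)$. By Lemma \ref{extension} and \eqref{estimate}, the class $[w\cup\sigma]\setminus[\cT]$ is nonempty. It is the required subclass.

\textit{Case 2:} There is no certificate for $\tau$ and $e$. Fix $v<h(e)$ and a set $D$ disjoint from $\dom\tau$ with $|D|\leq kh(e)$. We claim that there are a pattern $\rho$ of size at most $k$, with domain disjoint from $D\cup\dom\tau$, and a $(3N,N)$-sparse family $\cC$, such that no $X\in[\tau\cup\rho]\setminus[\cC]$ has $\Phi_\gamma^X(e)=v$.

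For each large $t$, property (2) fails for $(v,D,t)$, say at $\rho_t$ and $\cC_t$. List the members of level $n$ of $\cC_t$ as $p_{n,i,t}$ for $i<N$, allowing some entries to be undefined. By a diagonal argument, we can restrict $t$ to an infinite set along which the following hold.
\begin{itemize}
\item For each $x$, the value $\rho_t(x)$ is eventually undefined or eventually constant.
\item For each $n$ and $i$, either $p^-_{n,i,t}$ is eventually equal to one pattern, or it equals each pattern only finitely often.
\end{itemize}
Let $\rho$ be the pointwise limit of the $\rho_t$, and let $\cC$ consist of the eventual values of the $p^-_{n,i,t}$. Then $\rho$ has the required size and domain, and $\cC$ is $(3N,N)$-sparse.

Suppose that $X\in[\tau\cup\rho]\setminus[\cC]$ and $\Phi^X_\gamma(e)=v$. Take an initial segment $w$ of $X$ that extends $\tau\cup\rho$ and has $\Phi^w_\gamma(e)=v$. Only finitely many pairs $(n,i)$ can ever have $|p^-_{n,i,t}|\leq|w|$. Also, $w$ extends only finitely many patterns, none of them in $\cC$. So for large $t\geq|w|$, the string $w$ extends no member of $\cC_t^-$ and is compatible with $\rho_t$. Lemma \ref{extension} and \eqref{estimate} give a set $X^*\in[w\cup\rho_t]\setminus[\cC_t]$. The string $X^*\upto t$ contradicts the choice of $\rho_t$ and $\cC_t$. This proves the claim.

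Apply the claim to $v=0,\dots,h(e)-1$ in turn, obtaining $\rho^v$ and $\cC^v$. At step $v$ use
\[
D=\dom(\sigma\cup\rho^0\cup\dots\cup\rho^{v-1})\setminus\dom\tau,
\]
which has at most $k(v+1)\leq kh(e)$ elements. Then $\sigma^*=\sigma\cup\bigcup_v\rho^v$ is a pattern of size at most $k(H(N)+1)$. The family $\cB^*=\cT\cup\bigcup_v\cC^v$ is a union of at most $H(N)+1$ families that are $(3N,N)$-sparse. By \eqref{estimate} and Lemma \ref{extension} with $w$ empty, $[\sigma^*]\setminus[\cB^*]$ is nonempty. It is thus a sparsely defined subclass of $P$. For every $X$ in it, $\Phi_\gamma^X(e)$ is undefined or at least $h(e)$.
\end{proof}

\section{Conclusion}

Beros's construction can produce a function that is DNC relative to any given oracle; see \cite{bkk}. In contrast, Lemma \ref{reservoir} uses the fact that the forbidden strings form a c.e.\ set. This restriction cannot be removed from Theorem \ref{main}.

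\begin{Proposition}\label{jump}
Every function $f$ that is DNC relative to $\emptyset'$ computes a $\emptyset'$-effectively bi-immune set.
\end{Proposition}

\begin{proof}
Recall Definition \ref{rounds}. The greatest $j$ for which $t_{e,x}(j)$ is defined is a partial $\emptyset'$-computable function of $e$ and $x$. So $f$ computes a total function $J(e,x)$ that never agrees with it. Let $b(n)$ be the maximum, over $e,x\leq n$, of the numbers $J(e,x)$ and of those numbers $t_{e,x}(J(e,x)+1)$ for which $t_{e,x}(J(e,x))\leq n$. The latter numbers are defined by the choice of $J$. Hence $b\leq_Tf$.

Let $\psi_e(x)=t_{e,x}(t_{e,x}(1))$. If $x\geq e$ and $\psi_e(x)$ is defined, then some $y\in[x,\psi_e(x))$ satisfies $y\in W_{e,b(y)}$. Indeed, take $y=y_{e,x}(0)$ if $J(e,x)\geq t_{e,x}(1)$, and $y=y_{e,x}(J(e,x))$ otherwise.

Using $\emptyset'$, decide whether $\psi_e$ can be iterated $2e+2$ times starting from $e$. If it can, then $W_e$ is not homogeneous for $X_b$, by Lemma \ref{direct}. If it cannot, then $W_e$ is finite and $\emptyset'$ can find its size. So $\emptyset'$ computes a witness for $X_b$.
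\end{proof}

\begin{Corollary}
Let $g$ be an order function and $A$ a set. Every $g$-bounded function that is DNC relative to $A$ computes a $Y$-effectively bi-immune set if and only if $\emptyset'\leq_TY$. When $\emptyset'\leq_TA$, the same equivalence holds without the bound $g$.
\end{Corollary}

\begin{proof}
Necessity follows from Theorem \ref{slow}. For sufficiency, let $f$ be DNC relative to $A$. For each $A_0\leq_TA$ there is a computable $r$ such that $f\circ r$ is DNC relative to $A_0$. Apply Lemma \ref{JL} with $A_0=\emptyset$ and $b=g\circ r$, or Proposition \ref{jump} with $A_0=\emptyset'$.
\end{proof}

We have not determined the threshold for unbounded functions that are DNC relative to a noncomputable oracle $A\ngeq_T\emptyset'$.

We end with two consequences for randomness. Greenberg and Miller \cite{grMi} showed that sufficiently slow-growing DNC functions compute sets of effective Hausdorff dimension $1$; see Liu \cite{liu} for the relevant growth rates. From this, \cite{bkk} deduces that a set of dimension $1$ need not compute an effectively bi-immune set. An argument of the same kind gives the following.

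\begin{Corollary}
For every order function $h$, there is a set $X$ with $K(X\upto n)\geq n-h(n)-O(1)$ such that every witness for a set computable from $X$ computes $\emptyset'$.
\end{Corollary}

\begin{proof}
Fix a positive martingale $M$ with $M(\langle\rangle)\leq1$ and $M(\tau)\geq2^{|\tau|-K(\tau)}$ for all binary strings $\tau$. For instance, take the sum over $\tau$, with weights $2^{-K(\tau)}$, of the martingales that bet everything on $\tau$. Choose a computable sequence $0=\ell_1<\ell_2<\cdots$ with $2^{h(\ell_j)}\geq(j+1)!$ for $j\geq2$. For $\sigma$ of length $\ell_{j-1}$, let $Q(\sigma)$ be the set of $\tau\succeq\sigma$ of length $\ell_j$ such that $M(\rho)\geq jM(\sigma)$ for some $\rho$ with $\sigma\preceq\rho\preceq\tau$. By the maximal inequality, $Q(\sigma)$ has density at most $1/j$ among the extensions of $\sigma$ of length $\ell_j$. Call any set of these extensions with density at most $1/j$ a \emph{candidate}.

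Let $A$ compute $Q$. From $\sigma$ and distinct candidates $Q_0,\dots,Q_{j-1}$, we can compute an index $n$ such that $\phi_n^A(n)=i$ if $Q_i=Q(\sigma)$. Let $r(j)$ be a computable increasing bound on these indices, and let $g(n)$ be the least $j\geq2$ with $n\leq r(j)$. Take $f$ as in Theorem \ref{slow} for this $g$ and $A$.

Among any $j$ candidates, $f$ names one that is not $Q(\sigma)$. By repeated elimination, $f$ finds at most $j-1$ candidates that include $Q(\sigma)$, and then an extension of $\sigma$ lying in none of them. In this way $f$ computes a set $X$ with $M(X\upto n)\leq j!$ for $n\leq\ell_j$. Hence $M(X\upto n)\leq2^{h(n)}$ for almost all $n$, which gives the bound on $K$.
\end{proof}

This fails for bounded $h$, since Martin-L\"of random sets are effectively bi-immune. Conversely, effective bi-immunity does not guarantee any fixed computable rate of growth of complexity.

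\begin{Corollary}\label{norandom}
For every order function $p$, there is an effectively bi-immune set that computes no set $Z$ with $K(Z\upto n)\geq p(n)$ for almost all $n$. In particular, there is an effectively bi-immune set that computes only sets of effective Hausdorff dimension $0$, and hence no Martin-L\"of random set.
\end{Corollary}

\begin{proof}
Choose a computable sequence $n_e\geq e$ with $p(n_e)\geq e$, and read $Z\upto n_e$ as a number below $2^{n_e}$. If this number equals $\phi_e(e)$, then $K(Z\upto n_e)\leq2\log_2(e+1)+O(1)$. For $Z$ as in the statement, this happens only finitely often. So $Z$ computes a DNC function bounded by $h(e)=2^{n_e}+1$, and Theorem \ref{converse} applies. For the second assertion, take $p(n)=\lfloor\sqrt n\rfloor+2$ and recall that the effective Hausdorff dimension of $Z$ is $\liminf_nK(Z\upto n)/n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{beros} A.~A. Beros, \emph{A DNC function that computes no effectively bi-immune set}, arXiv:1308.1324.

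\bibitem{bkk} A.~A. Beros, M.~Khan and B.~Kjos-Hanssen, \emph{Effective bi-immunity and randomness}, Computability and Complexity, Lecture Notes in Comput. Sci. 10010, Springer, 2017, 633--643.

\bibitem{dzJo} D.~D. Dzhafarov and C.~G. Jockusch, Jr., \emph{Ramsey's theorem and cone avoidance}, J. Symbolic Logic 74 (2009), 557--578.

\bibitem{grMi} N.~Greenberg and J.~S. Miller, \emph{Diagonally non-recursive functions and effective Hausdorff dimension}, Bull. London Math. Soc. 43 (2011), 636--654.

\bibitem{jockusch} C.~G. Jockusch, Jr., \emph{Degrees of functions with no fixed points}, Logic, Methodology and Philosophy of Science VIII, Stud. Logic Found. Math. 126, North-Holland, 1989, 191--201.

\bibitem{joLe} C.~G. Jockusch, Jr. and A.~E.~M. Lewis, \emph{Diagonally non-computable functions and bi-immunity}, J. Symbolic Logic 78 (2013), 977--988.

\bibitem{joSo} C.~G. Jockusch, Jr. and R.~I. Soare, \emph{$\Pi^0_1$ classes and degrees of theories}, Trans. Amer. Math. Soc. 173 (1972), 33--56.

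\bibitem{khMi} M.~Khan and J.~S. Miller, \emph{Forcing with bushy trees}, Bull. Symbolic Logic 23 (2017), 160--180.

\bibitem{kuLe} M.~Kumabe and A.~E.~M. Lewis, \emph{A fixed-point-free minimal degree}, J. London Math. Soc. (2) 80 (2009), 785--797.

\bibitem{liu} L.~Liu, \emph{Coding power of diagonally non computable functions}, arXiv:2612.10667.

\bibitem{miller} J.~S. Miller, \emph{Extracting information is hard: a Turing degree of non-integral effective Hausdorff dimension}, Adv. Math. 226 (2011), 373--384.

\end{thebibliography}

\end{document}
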